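\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dg}{^{\circ}}
\newcommand{\arc}{{\frown}}

\title{Inscribed curves and a short proof of the bound 0.8344\\
for Lebesgue's universal covering problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A convex planar set is a universal cover if every set of diameter one is
congruent to a subset of it. Mishra proved in 2026 that a universal cover has
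area at least $0.8344$, by subdividing the placements of a disc, a Reuleaux
triangle and a Reuleaux pentagon in a search of $486{,}799{,}600$ nodes. We prove
the same theorem without a search. Inside the convex hull of the three bodies we
draw closed curves whose weighted mean area hardly changes when the bodies are
translated. This disposes of four of the five placement parameters. The fifth is
an angle between $0\dg$ and $12\dg$, in which the mean area is concave. The
theorem then follows from six numerical inequalities, which are printed with
their intermediate values and can be checked on a pocket calculator.
\end{abstract}

\section{Introduction}\label{sec:intro}

A disc of diameter one and an equilateral triangle of side one have the same
diameter, yet neither fits inside the other. A convex set with room for a
congruent copy of both, and of every other planar set of diameter one, is called
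a \emph{universal cover}. Lebesgue's problem of 1914 is to find the infimum
$\Lambda$ of the areas of universal covers. It remains open.

An upper bound needs only one good cover. Successive constructions of
P\'al~\cite{Pal}, Sprague~\cite{Sprague}, Hansen~\cite{Hansen}, Baez, Bagdasaryan
and Gibbs~\cite{BBG}, and Gibbs~\cite{Gibbs18} have led to $\Lambda<0.8441$.

A lower bound has to apply to all covers. The usual route is to choose some
\emph{test sets} of diameter one and to show that their convex hull is large
wherever they are put. In this way P\'al~\cite{Pal} obtained
$\pi/8+\sqrt3/4=0.8257\ldots$ and Elekes~\cite{Elekes} obtained $0.8271$. The
later bounds all depend on a computer search through a five-dimensional space of
placements. They are $0.832$, by Brass and Sharifi~\cite{BS}, $0.833$, by
Xie~\cite{Xie}, $0.834$, by Zeng~\cite{Zeng}, and the following result of
Mishra~\cite{Mishra}, which is the strongest we know of.

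\begin{theorem}\label{thm:main}
Every convex universal cover has area at least $0.8344$.
\end{theorem}

Mishra's certificate has $486{,}799{,}600$ nodes, and Zeng's, for the smaller
constant, has $6{,}747{,}165$ records. The proof given here replaces the
certificate by the thirty numbers of Table~\ref{tab:templates}.

The idea is to follow pieces of the boundaries of the test sets, joining each
piece to the next by a segment. If the resulting closed curve goes once around
the origin without turning back, it encloses no more area than the hull. When the
pieces are suitably ordered, the enclosed area is an \emph{affine} function of
the translations of the test sets. By adjusting the ends of the pieces, and by
averaging two curves, we make its linear part nearly zero. One evaluation then
serves for all the relevant translations together.

Section~\ref{sec:prelim} collects two facts about area.
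Section~\ref{sec:reduction} reduces the theorem to six inequalities, and
Section~\ref{sec:computation} checks them.

\subsection{Provenance of the method}

The test sets are those of Mishra~\cite{Mishra} and Zeng~\cite{Zeng}, and were
proposed by Gibbs~\cite{Gibbs14}. The description of placements by five
parameters goes back to Brass and Sharifi~\cite{BS}. Xie~\cite{Xie} and
Zeng~\cite{Zeng} bound the hull by inscribed polygons whose vertices move with
the bodies, one box of placements at a time. Zeng also confines the translations
to $[-0.08,0.08]^2$ with the help of a computer, and Lemma~\ref{lem:confine} is
an analytic counterpart of that step. What is added here is a choice of curves
that are valid and nearly balanced over the whole range of translations, so that
this range is never subdivided. No result of these papers is used in the proof.

\subsection{Related work on Moser's worm problem}

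The closest techniques appear in work on convex covers for arcs of length one.
Within a computer subdivision, Keller~\cite{Keller} takes weighted means of
shoelace expressions so that their variations offset one another, and uses the
fact that they are affine in each variable separately. Our averaging is the same
device. Khandhawit~\cite{Khandhawit} removes translations altogether by widths
and mixed areas, and treats the remaining angles with, among other things, the
concavity of a positive sinusoid. Both authors report an earlier mixed-area bound
of Mazur.

\section{Preliminaries}\label{sec:prelim}

We identify the plane with $\mathbb C$ and write $u(\theta)=e^{i\theta}$,
$\langle x,y\rangle=\Re(\bar xy)$ and $x\times y=\Im(\bar xy)$. The symbol $1\dg$
stands for the number $\pi/180$.

\subsection{Constant width}

The support function of a convex body $K$ is
$h_K(\theta)=\max_{x\in K}\langle x,u(\theta)\rangle$. It is Lipschitz, and the
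classical formula
\begin{equation}\label{eq:area}
  \area K=\frac12\int_0^{2\pi}\bigl(h_K^2-h_K'^{\,2}\bigr)\,d\theta
\end{equation}
holds with no smoothness assumption~\cite{Groemer}. The body has \emph{constant
width one} if $h_K(\theta)+h_K(\theta+\pi)=1$ for all $\theta$, and its diameter
is then one. For two such bodies the area of the hull has a simple exact form,
for which we claim no novelty.

\begin{lemma}\label{lem:two}
If $K_1$ and $K_2$ have constant width one, then for every $\alpha$
\[
  \area\conv(K_1\cup K_2)=\frac{\area K_1+\area K_2}{2}
  +\frac12\int_{\alpha-\pi/2}^{\alpha+\pi/2}|h_{K_1}-h_{K_2}|\,d\theta .
\]
\end{lemma}

\begin{proof}
Let $H$ and $h$ be the maximum and the minimum of the two support functions, and
put $E(f)=\frac12\int_0^{2\pi}(f^2-f'^2)$. The hull has support function $H$, so
its area is $E(H)$. Almost everywhere the pairs $(H,H')$ and $(h,h')$ are the
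pairs $(h_{K_j},h_{K_j}')$ in some order, so $E(H)+E(h)=\area K_1+\area K_2$.
Constant width gives $H(\theta+\pi)=1-h(\theta)$. Hence
$\int_0^{2\pi}(H+h)=2\pi$, and
\[
  E(H)-E(h)=\frac12\int_0^{2\pi}(1-2h)=\frac12\int_0^{2\pi}(H-h).
\]
Add the two identities, and note that $H-h=|h_{K_1}-h_{K_2}|$ has period $\pi$.
\end{proof}

\subsection{Reuleaux polygons}

\begin{definition}\label{def:bodies}
Put $R_n=1/(2\cos\frac{\pi}{2n})$, so that $R_3=1/\sqrt3$ and
$R_5=0.5257311\ldots$, and let
\[
  W_k=R_3\,u(120\dg k)\quad(k=0,1,2),\qquad
  V_k=R_5\,u(72\dg k)\quad(k=0,\dots,4).
\]
The \emph{Reuleaux triangle} $B_3$ is the intersection of the closed unit discs
about the $W_k$, and the \emph{Reuleaux pentagon} $B_5$ is the intersection of
those about the $V_k$. Our test sets are $B_3$, $B_5$ and the closed disc $D$ of
radius $1/2$ about the origin.
\end{definition}

We use the following standard description of these bodies; see~\cite{MMO} for
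background. All three have constant width one. The even function
$\varphi_n=h_{B_n}-\frac12$ is determined by
\begin{equation}\label{eq:phi}
  \varphi_n(\theta)=R_n\cos\theta-\tfrac12
  \quad\text{for }|\theta|\le\tfrac{\pi}{2n},\qquad
  \varphi_n(\theta+\tfrac\pi n)=-\varphi_n(\theta),
\end{equation}
and $\area B_n=\frac12(\pi-n\tan\frac{\pi}{2n})$. The body $B_n$ contains the
disc of radius $1-R_n>0.4$ about the origin. Its boundary consists of $n$ arcs of
radius one, each centred at the opposite corner.

\subsection{Inscribed curves}

For a piecewise smooth path $\Gamma$ put $I(\Gamma)=\int_\Gamma x\times dx$. A
segment from $x$ to $y$ contributes $x\times y$. An anticlockwise arc of
$\partial D$ of angle $\psi$ contributes $\psi/4$. An anticlockwise arc of radius
one and angle $\psi$, running from $x$ to $y$, contributes
\[
  J(x,y)=x\times y+\psi-\sin\psi ,
\]
because $\psi-\sin\psi$ is twice the area between the arc and its chord.

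\begin{lemma}\label{lem:star}
Let $\Gamma$ be a closed piecewise smooth curve in a convex body $K$ that
contains the origin. Suppose that $\Gamma$ is \emph{star-shaped}, meaning that it
avoids the origin and that its argument increases strictly, by $2\pi$ in all.
Then $I(\Gamma)\le2\area K$.
\end{lemma}

\begin{proof}
The curve is a polar graph $r(\theta)u(\theta)$, and
$I(\Gamma)=\int_0^{2\pi}r^2\,d\theta$. This is twice the area of the union of the
segments from the origin to $\Gamma$, and that union lies in $K$.
\end{proof}

\section{Reduction to a finite computation}\label{sec:reduction}

We first normalise the positions of the test sets and show that only short
translations matter. We then define the curves, check that they remain
star-shaped under those translations, and compute their areas.

\subsection{The gauge}

\begin{definition}\label{def:placement}
A \emph{placement} is a triple $(\rho,s,t)$ with $0\le\rho\le12\dg$ and
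$s,t\in\mathbb C$. Throughout we write $z=u(-\rho)$, and we put
\[
  A(\rho,s,t)=\area\conv\bigl(D\cup(zB_3+s)\cup(B_5+t)\bigr).
\]
\end{definition}

\begin{lemma}\label{lem:gauge}
Every convex universal cover has area at least $A(\rho,s,t)$ for some placement.
\end{lemma}

\begin{proof}
The cover contains congruent copies of $D$, $B_3$ and $B_5$, and therefore their
hull. Each test set has a mirror symmetry, so after moving the cover we may take
the copies to be $D$, $u(-\rho)B_3+s$ and $B_5+t$ with $\rho$ real. The angle
$\rho$ matters only modulo $120\dg$. Rotating the whole figure through $72\dg$
preserves this form and changes $\rho$ by $72\dg$. Since $\gcd(72,120)=24$, we
can arrange that $|\rho|\le12\dg$. Reflection in the real axis also preserves the
form, and reverses the sign of $\rho$.
\end{proof}

\subsection{Confining the placements}

The disc and one Reuleaux polygon already span too much area unless their centres
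are close.

\begin{lemma}\label{lem:confine}
If $A(\rho,s,t)<0.8344$, then $|s|\le0.068$ and $|t|\le0.068$.
\end{lemma}

\begin{proof}
The mean of the areas of $D$ and $B_5$ exceeds $0.7719$. By~\eqref{eq:phi}, the
integral of $\varphi_5$ over an interval of length $\pi$ equals its integral over
an interval of length $\pi/5$, so its absolute value is at most
$\int_{-\pi/10}^{\pi/10}\varphi_5=\tan\frac{\pi}{10}-\frac{\pi}{10}<0.0108$.
Write $t=|t|u(\alpha)$. Lemma~\ref{lem:two}, applied to $D$ and $B_5+t$, gives
\[
  0.8344>0.7719+\frac12\int_{\alpha-\pi/2}^{\alpha+\pi/2}
  \bigl(\varphi_5(\theta)+\langle t,u(\theta)\rangle\bigr)\,d\theta
  >0.7719-0.0054+|t|.
\]
Thus $|t|<0.0679$.

To bound $|s|$ we discard the pentagon and rotate the figure so that the triangle
is $B_3+v$, where $|v|=|s|$. The mean of the areas of $D$ and $B_3$ exceeds
$0.7450$. Put $f=\varphi_3+\langle v,u\rangle$ and
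$\Phi(\psi)=\int_0^\psi\varphi_3$. In Lemma~\ref{lem:two} take $\alpha=0$, and
use $|f|\ge f$ for $|\theta|\le\psi$ and $|f|\ge-f$ elsewhere. For
$0\le\psi\le90\dg$ this gives
\[
  0.8344>0.7450+2\Phi(\psi)-\Phi(90\dg)+(2\sin\psi-1)\Re v .
\]
From~\eqref{eq:phi},
\[
  \Phi(20\dg)=\Phi(40\dg)=\frac{\sin20\dg}{\sqrt3}-\frac{\pi}{18}>0.02293,
  \qquad
  -\Phi(90\dg)=\frac{1}{2\sqrt3}-\frac{\pi}{12}>0.02687 .
\]
So $(2\sin\psi-1)\Re v<0.0167$ for both $\psi=40\dg$ and $\psi=20\dg$. The
coefficient is above $0.285$ in the first case and below $-0.285$ in the second,
whence $|\Re v|<0.0586$. By symmetry the same bound holds for the component of
$v$ along each of the three axes of $B_3$. One of these lines makes an angle of
at most $30\dg$ with $v$, so $|v|<0.0586/\cos30\dg<0.068$.
\end{proof}

\subsection{The curves}

We split the range of $\rho$ into three intervals. To each we assign a
\emph{template}, which is a row of Table~\ref{tab:templates}. It consists of nine
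angles, which say where the curves join and leave the bodies, and a weight
$\omega$.

\begin{table}[ht]
\centering
\begin{tabular}{lc*{10}{r}}
\toprule
 & range of $\rho$ & $\theta_1$ & $\theta_2$ & $\theta_3$ & $\theta_4$
 & $\theta_5$ & $\theta_6$ & $\theta_7$ & $a$ & $b$ & $\omega$\\
\midrule
I   & $[0,3]$  & 24.5 & 47.8 & 151.9 & 207 & 269   & 315.6 & 332.2 & 3 & 0 & 0.15\\
II  & $[3,8]$  & 20.5 & 52   & 151.5 & 204 & 266.5 & 316.5 & 326.4 & 1 & 3 & 0.5\\
III & $[8,12]$ & 20   & 63   & 155   & 201 & 262   & 315   & 317   & 0 & 5 & 1\\
\bottomrule
\end{tabular}
\caption{The three templates. All angles are in degrees.}
\label{tab:templates}
\end{table}

A template marks the points $d_j=\frac12u(\theta_j)$ on $\partial D$. On
$\partial B_5$ it marks the points with outer normals $u(\theta_2)$,
$u(\theta_5)$ and $u(\theta_6)$. These are
\[
  p_2=V_3+u(\theta_2),\qquad p_5=V_1+u(\theta_5),\qquad p_6=V_2+u(\theta_6),
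\]
except that $p_2=V_1$ in template III. On $\partial B_3$ it marks
\[
  X=W_0+u(210\dg-a),\qquad Y=W_1+u(270\dg+b).
\]
Write $x\arc y$ for the anticlockwise boundary arc from $x$ to $y$, a single
point if $x=y$. The arcs $p_5\arc V_4$, $V_4\arc p_6$, $X\arc W_2$ and
$W_2\arc Y$ have radius one and angles $270\dg-\theta_5$, $\theta_6-306\dg$, $a$
and $b$. In templates I and II the arc $p_2\arc V_1$ has radius one and angle
$54\dg-\theta_2$.

\begin{definition}\label{def:curves}
Given a template and a placement, take the cyclic list of pieces
\[
  d_1\arc d_2,\quad p_2\arc V_1,\quad W_1,\quad V_2,\quad d_3\arc d_4,\quad
  [V_3],\quad X\arc W_2\arc Y,\quad [d_5],\quad p_5\arc V_4\arc p_6,\quad
  d_6\arc d_7,\quad W_0 .
\]
Move the pieces of $B_3$ by $x\mapsto zx+s$ and those of $B_5$ by $x\mapsto x+t$,
and join the end of each piece to the start of the next by a segment. Of the two
bracketed points, the closed curve $\Gamma_0$ uses only $V_3$ and the closed
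curve $\Gamma_1$ uses only $d_5$. Put
\[
  S(\rho,s,t)=(1-\omega)I(\Gamma_0)+\omega I(\Gamma_1).
\]
In template III the curve $\Gamma_0$ has weight zero and is disregarded.
\end{definition}

\begin{lemma}\label{lem:valid}
If $\rho$ lies in the range of a template and $|s|,|t|\le0.068$, then
$2A(\rho,s,t)\ge S(\rho,s,t)$.
\end{lemma}

\begin{proof}
The curves lie in the hull, so by Lemma~\ref{lem:star} it is enough to show that
they are star-shaped. Each placed body has the origin in its interior, so the
argument increases along every arc. For a segment from $x$ to $y$ we need
$x\times y>0$.

Five segments join the disc and the pentagon. At $t=0$ their cross products
\[
  d_2\times p_2,\qquad V_2\times d_3,\qquad d_4\times V_3,\qquad
  d_5\times p_5,\qquad p_6\times d_6
\]
have the form $\frac12R_5\sin\psi$, where $\psi$ is respectively
\[
  \theta_2-36\dg\ (\text{or }9\dg\text{ in III}),\qquad \theta_3-144\dg,\qquad
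  216\dg-\theta_4,\qquad\theta_5-252\dg,\qquad324\dg-\theta_6 .
\]
All these angles lie between $7.5\dg$ and $17\dg$. The translation changes each
product by at most $\frac12|t|$, and $R_5\sin7.5\dg>0.0686$, so the products stay
positive.

Every other segment has an end on the triangle. In templates I, II and III, to
two decimals,
\[
  \arg X=235.36\dg,\ 238.48\dg,\ 240\dg,\qquad
  \arg Y=240\dg,\ 244.64\dg,\ 247.90\dg .
\]
The segment from $Y$ to $p_5$ occurs only in I and II, where
$\arg p_5=286.18\dg$ and $281.51\dg$. Comparing arguments, we see that at $s=t=0$
each of these segments turns anticlockwise about the origin through an angle
between $16\dg$ and $50\dg$, with one exception treated below. Their ends have
modulus at least $1/2$, so a translation changes the argument of an end by at
most $\arcsin0.136<8\dg$, and the angle stays in $(0,\pi)$. The exception is the
segment from $V_3$ to $zX$ in template II, whose angle lies between $14.4\dg$ and
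$20\dg$. There $|V_3|>0.525$ and $|X|>0.568$, so the two arguments change by less
than $7.5\dg$ and $6.9\dg$, and again the angle stays in $(0,\pi)$.

Finally, at $s=t=0$ the arguments of the listed points run upwards from
$\theta_1$ to $360\dg-\rho$, so each curve makes exactly one turn. It never meets
the origin as $s$ and $t$ vary in their discs, so its winding number remains one.
\end{proof}

\subsection{The bound on an interval}

The function $S$ is described by a few constants of the template. Put
\[
  m=(1-\omega)V_3+\omega d_4,\qquad n=(1-\omega)p_5+\omega d_5,\qquad
  \Delta=Y-X .
\]
Thus $m$ and $n$ are the mean positions of the points just before and just after
the piece $X\arc W_2\arc Y$. Define a real number $c$ and complex numbers $w$,
$g_3$, $g_5$ by
\begin{align*}
  c&=\tfrac14(\theta_2-\theta_1+\theta_4-\theta_3+\theta_7-\theta_6)
     +d_2\times p_2+J(p_2,V_1)+V_2\times d_3+(1-\omega)\,d_4\times V_3\\
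   &\qquad+J(X,W_2)+J(W_2,Y)+\omega\,d_5\times p_5+J(p_5,V_4)+J(V_4,p_6)
     +p_6\times d_6,\\
  w&=\overline{W_0}\,(d_1-d_7)+\overline{W_1}\,(V_2-V_1)
     -\overline{X}\,m+\overline{Y}\,n,\\
  g_3&=(d_1-d_7)+(V_2-V_1)+(n-m),\\
  g_5&=(V_1-p_2)+(p_6-p_5)+d_3+d_6-d_2-(1-\omega)d_4-\omega d_5 .
\end{align*}

\begin{lemma}\label{lem:affine}
With $F_3=g_3+z\Delta$ and $F_5=g_5-(1-\omega)z\Delta$,
\[
  S(\rho,s,t)=c+\Im(\bar zw)+s\times F_3+t\times F_5 .
\]
\end{lemma}

\begin{proof}
First let $s=t=0$. The arcs, and the segments with no end on the triangle,
contribute $c$, since $I$ is invariant under rotation about the origin. The other
segments contribute
\[
  zW_0\times(d_1-d_7)+zW_1\times(V_2-V_1)-zX\times m+zY\times n=\Im(\bar zw).
\]

Now translate. The only terms of second degree are $s\times t$, from each segment
leading from the triangle to the pentagon, and $t\times s$, from each segment
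leading the other way. There are two segments of each kind in $\Gamma_0$ and one
of each kind in $\Gamma_1$, so these terms cancel.

For the linear terms, consider a piece running from $x$ to $y$, preceded by the
point $x^-$ and followed by the point $y^+$. Translating it by $v$ adds
$v\times(y-x)$ to its own integral, and adds the linear term $v\times(y^+-x^-)$
to the two adjoining segments. For the three pieces of the triangle, the weighted
means of the vector $y^+-x^-+y-x$ are $d_1-d_7$, $V_2-V_1$ and $n-m+z\Delta$.
Their sum is $F_3$. The first two pieces of the pentagon give
$(zW_1-d_2+V_1-p_2)+(d_3-zW_1)$. Its remaining pieces give
$(zX-d_4)+(d_6-zY+p_6-p_5)$ in $\Gamma_0$ and $d_6-d_5+p_6-p_5$ in $\Gamma_1$.
The weighted total is $F_5$.
\end{proof}

The least value of $S$ over $|s|,|t|\le0.068$ is therefore
\begin{equation}\label{eq:L}
  L(\rho)=c+\Im(\bar zw)-0.068\,\bigl(|F_3|+|F_5|\bigr),
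\end{equation}
and it is enough to know it at two angles.

\begin{proposition}\label{prop:interval}
Let a template have range $[\rho_1,\rho_2]$, and suppose that $\Re w\ge0$,
$\Im w\ge0.8$ and $|\Delta|\le0.1$. Then
\[
  2A(\rho,s,t)\ge\min\{L(\rho_1),L(\rho_2)\}
\]
whenever $\rho_1\le\rho\le\rho_2$ and $|s|,|t|\le0.068$.
\end{proposition}

\begin{proof}
Fix $s$ and $t$. By Lemma~\ref{lem:affine}, $S$ is a constant plus
\[
  \sigma(\rho)=\Im(\bar zw)+\bigl(s-(1-\omega)t\bigr)\times z\Delta .
\]
This is a linear combination of $\cos\rho$ and $\sin\rho$, so $\sigma''=-\sigma$.
On $[0,12\dg]$ we have $\sigma\ge0.8\cos12\dg-0.0136>0$. Hence $S$ is concave in
$\rho$, and its minimum on $[\rho_1,\rho_2]$ is taken at an endpoint $\rho_j$,
where it is at least $L(\rho_j)$. Now apply Lemma~\ref{lem:valid}.
\end{proof}

\section{The computation}\label{sec:computation}

It remains to substitute the three templates into~\eqref{eq:L}.

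\subsection{The constants}

Table~\ref{tab:constants} lists the marked points, the terms of $c$, and the
resulting constants. Each entry comes directly from its definition. Seven
decimals were carried, and every printed number is within $2\times10^{-6}$ of the
exact value. The hypotheses of Proposition~\ref{prop:interval} on $w$ and
$\Delta=Y-X$ can be read from the table.

\begin{table}[ht]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lrrr}
\toprule
 & I & II & III\\
\midrule
$p_2$ & $(0.246395,\,0.431788)$ & $(0.190336,\,0.478994)$ & $(0.162460,\,0.500000)$\\
$p_5$ & $(0.145007,\,-0.499848)$ & $(0.101411,\,-0.498135)$ & $(0.023287,\,-0.490268)$\\
$p_6$ & $(0.289147,\,-0.390646)$ & $(0.300049,\,-0.379338)$ & $(0.281781,\,-0.398090)$\\
$X$ & $(-0.313656,\,-0.453990)$ & $(-0.297269,\,-0.484810)$ & $(-0.288675,\,-0.500000)$\\
$Y$ & $(-0.288675,\,-0.500000)$ & $(-0.236339,\,-0.498630)$ & $(-0.201519,\,-0.496195)$\\
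$m$ & $(-0.428352,\,-0.296714)$ & $(-0.441049,\,-0.256193)$ & $(-0.466790,\,-0.179184)$\\
$n$ & $(0.121947,\,-0.499859)$ & $(0.035444,\,-0.498601)$ & $(-0.069587,\,-0.495134)$\\
$d_1-d_7$ & $(0.012690,\,0.440540)$ & $(0.051875,\,0.451799)$ & $(0.104169,\,0.512009)$\\
\midrule
arcs of $\partial D$        & 0.414516 & 0.409716 & 0.397062\\
$d_2\times p_2$             & 0.053755 & 0.072456 & 0.041121\\
$J(p_2,V_1)$                & 0.053261 & 0.017358 & 0\\
$V_2\times d_3$             & 0.036129 & 0.034311 & 0.050157\\
$(1-\omega)\,d_4\times V_3$ & 0.034953 & 0.027326 & 0\\
$J(X,W_2)$                  & 0.025796 & 0.008683 & 0\\
$J(W_2,Y)$                  & 0        & 0.025796 & 0.042590\\
$\omega\,d_5\times p_5$     & 0.011528 & 0.032908 & 0.045646\\
$J(p_5,V_4)$                & 0.008702 & 0.030259 & 0.068459\\
$J(V_4,p_6)$                & 0.081892 & 0.089421 & 0.076862\\
$p_6\times d_6$             & 0.038400 & 0.034311 & 0.041121\\
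\midrule
$c$ & 0.758933 & 0.782546 & 0.763019\\
$w$ & $(0.027180,\,0.910043)$ & $(0.089063,\,0.883050)$ & $(0.169693,\,0.891553)$\\
$g_3$ & $(-0.024796,\,0.046411)$ & $(-0.059417,\,0.018408)$ & $(-0.086412,\,0.005076)$\\
$g_5$ & $(0.020504,\,-0.039380)$ & $(0.029858,\,-0.008582)$ & $(0.001486,\,-0.000435)$\\
\bottomrule
\end{tabular}
\caption{The constants of the templates, with $x+iy$ written as $(x,y)$. The term
$\overline{W_1}(V_2-V_1)=(0.074187,\,0.349025)$ of $w$ is common to all three.}
\label{tab:constants}
\end{table}

\subsection{The six inequalities}

Table~\ref{tab:ends} evaluates~\eqref{eq:L} at both ends of each range, using
$\Im(\bar zw)=\Im w\,\cos\rho+\Re w\,\sin\rho$. The rounding in
Table~\ref{tab:constants} affects each of $c+\Im(\bar zw)$, $|F_3|$ and $|F_5|$
by less than $10^{-5}$. The entries of Table~\ref{tab:ends} have been weakened by
at least that amount, so they bound the exact quantities.

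\begin{table}[ht]
\centering
\begin{tabular}{lrcccc}
\toprule
 & $\rho$ & $c+\Im(\bar zw)\ge$ & $|F_3|\le$ & $|F_5|\le$ & $L(\rho)\ge$\\
\midrule
I   & $0\dg$  & 1.66896 & 0.0005 & 0.0008 & 1.66887\\
I   & $3\dg$  & 1.66914 & 0.0025 & 0.0016 & 1.66886\\
II  & $3\dg$  & 1.66903 & 0.0017 & 0.0003 & 1.66889\\
II  & $8\dg$  & 1.66938 & 0.0040 & 0.0027 & 1.66892\\
III & $8\dg$  & 1.66950 & 0.0034 & 0.0016 & 1.66916\\
III & $12\dg$ & 1.67036 & 0.0094 & 0.0016 & 1.66961\\
\bottomrule
\end{tabular}
\caption{The six evaluations. Every entry of the last column exceeds
$1.6688=2\times0.8344$.}
\label{tab:ends}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that some convex universal cover has area less than $0.8344$. By
Lemma~\ref{lem:gauge} there is a placement with $A(\rho,s,t)<0.8344$, and by
Lemma~\ref{lem:confine} it has $|s|,|t|\le0.068$. The angle $\rho$ lies in the
range of one of the three templates. Proposition~\ref{prop:interval} and
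Table~\ref{tab:ends} then give $2A(\rho,s,t)>1.6688$, a contradiction.
\end{proof}

\begin{remark}
The tables were computed without a program. As a check on them and on the signs
in Lemma~\ref{lem:affine}, $S$ was also summed directly along the translated
curves at one placement for each template. At
$(\rho,s,t)=(0,\,0.05i,\,0.05)$, $(3\dg,\,0.05,\,0.05i)$ and
$(8\dg,\,0.05,\,0.05)$, templates I, II and III give $1.66895$, $1.66913$ and
$1.66933$ respectively, in agreement with the formula.
\end{remark}

\section{Scope of the method}\label{sec:scope}

The proof does not depend on how the templates were found, but the recipe is
short. For an angle inside each range, take translations for which the hull is
nearly smallest, and start from the normals of the common tangents of the bodies.
Then adjust the weight and the angles until $F_3$ and $F_5$ nearly vanish. Moving
the end of a piece away from a point of tangency changes these vectors to first
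order and the area only to second order, so the adjustment costs little. The
averaging is useful because in such placements all three bodies come close to
touching the same lines. The curves $\Gamma_0$ and $\Gamma_1$ then have almost
the same area but respond differently to translation.

Little more can be had from these test sets, since Mishra~\cite{Mishra} exhibits
a placement of them whose hull has area below $0.83479$. He also reports a
numerical minimum near $0.8365$ when the Reuleaux heptagon is added, and finds
the resulting eight-dimensional subdivision too expensive. The cancellation in
Lemma~\ref{lem:affine} works for any number of bodies, provided that for each
pair of moving bodies the curves pass equally often in the two directions.
Balanced curves for that family would leave only two angles to subdivide. We have
not constructed them.

\end{document}
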